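# A calculus proof of the logarithmic Sobolev inequality for mollified compactly supported measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimmermann proved that the convolution of a compactly supported probability measure on $\mathbb R$ with any Gaussian satisfies a logarithmic Sobolev inequality. We prove this in three short steps: Cauchy–Schwarz, one integration by parts, and Taylor's formula. No result about logarithmic Sobolev inequalities is used, not even the Gaussian case. Keeping track of the constants gives the optimal exponential rate as the variance tends to zero.

## 1. The theorem and its earlier proofs

For a probability measure $\nu$ and a function $f\ge 0$, write
$$\operatorname{Ent}_\nu(f)=\int f\log f\,d\nu-\int f\,d\nu\,\log\int f\,d\nu .$$
Let $\gamma_\delta$ be the centered Gaussian measure on $\mathbb R$ with variance $\delta$.

**Theorem** (Zimmermann [13, Theorem 2]). *Let $\mu$ be a probability measure supported in $[-R,R]$, let $\delta>0$, and put $\nu=\mu*\gamma_\delta$. There is a finite constant $c=c(R,\delta)$ such that*
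$$\operatorname{Ent}_\nu(g^2)\le 2c\int (g')^2\,d\nu \tag{LSI}$$
*for every locally Lipschitz $g:\mathbb R\to\mathbb R$ for which the right side is finite.*

### Earlier proofs

Every earlier proof that I know of starts from an existing theorem on logarithmic Sobolev inequalities.

| Proof | Results imported | Further work |
|---|---|---|
| Zimmermann [13] | Bobkov–Götze criterion | Three asymptotic lemmas on the tails |
| Zimmermann [14] | Gross's Gaussian LSI | A Lipschitz bound for the monotone transport map, with three lemmas and three regions |
| Wang–Wang [12] | Perturbation theorem for defective LSIs; tightening lemma | A Poincaré inequality |
| Bardet–Gozlan–Malrieu–Zitt [1, §2.2] | Bakry–Émery criterion; Holley–Stroock lemma | Smoothing the potential and bounding its Hessian (Miclo's trick) |
| Chen–Chewi–Niles-Weed [3] | Gaussian LSI; tightening lemma | A defective LSI and a Poincaré inequality |
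| Mikulincer–Shenfeld [10]; see also [4] | Gaussian LSI | Constructing a transport map along the heat flow and bounding its derivative |

The simplest of these are [1], which is the shortest, and [14], which is the most elementary.

The known explicit bounds on $c$ grow like $e^{\kappa R^2/\delta}$ as $\delta\to0$, up to polynomial factors. The values are $\kappa=24$ in [14], $\kappa=4$ in [3], $\kappa=8/\pi$ in [1], $\kappa=2$ in the bound recalled in [14, Theorem 1], and $\kappa=1$ in [4, 10].

### What is new

The contribution is the proof in Section 2. It imports none of the results in the table, and it constructs no transport map or comparison measure. It needs no tightening lemma and no approximation of $g$. Even so, it is no longer than the part of [1, §2.2] that remains after the Bakry–Émery and Holley–Stroock theorems are granted.

The idea is that on the line, a function of finite energy grows at most like $e^{x^2}$. The logarithm in the entropy is therefore at most a multiple of $1+x^2$. What remains is a quadratic inequality, which follows by integrating by parts. This is specific to dimension one, the setting of the theorem; the arguments of [1, 3, 10, 12] also work in $\mathbb R^n$.

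Two short complements follow, and Section 2 depends on neither. Section 3 reads off from the proof the rate $\kappa=1/2$, which is optimal. Section 4 shows that if Gross's inequality is granted, the three lemmas of [14] can be replaced by one line.

## 2. The proof

Dilation by $\sqrt\delta$ multiplies the constant in (LSI) by $\delta$. So we may assume $\delta=1$, after replacing $R$ by $R/\sqrt\delta$. The letter $C$ denotes finite constants that depend only on $R$.

Let $\varphi(x)=e^{-x^2/2}/\sqrt{2\pi}$. The density of $\nu$ is $p(x)=\int\varphi(x-y)\,d\mu(y)$. For $|y|\le R$ we have $(x-y)^2/2\le x^2+R^2$ and $\varphi'(x-y)=(y-x)\varphi(x-y)$. Hence
$$\frac1{p(x)}\le\sqrt{2\pi}\,e^{R^2+x^2},\qquad |p'(x)+xp(x)|\le R\,p(x). \tag{1}$$

Replacing $g$ by $|g|$ changes neither side of (LSI), and both sides vanish for constant $g$. By homogeneity we may therefore assume that $g\ge0$ and $\int (g')^2p=1$. We must show that $\operatorname{Ent}_\nu(g^2)\le C$. Put
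$$a=g(0)+1,\qquad u=g-a .$$

**Step 1: Cauchy–Schwarz.** Since $u(0)=-1$ and $\int(u')^2p=1$, the first bound in (1) gives
$$|u(x)|\le 1+\Big|\int_0^x\frac{dt}{p(t)}\Big|^{1/2}\le Ce^{x^2}. \tag{2}$$

**Step 2: integration by parts.** By the second bound in (1) and the inequality $2xuu'\le 2(u')^2+\frac12x^2u^2$, almost everywhere
$$(xu^2p)'=u^2p+2xuu'p+xu^2p'\le 2(u')^2p+\Big(1+R|x|-\frac{x^2}2\Big)u^2p .$$
The integral of the left side over $[-N,N]$ is $N(u^2p)(N)+N(u^2p)(-N)\ge0$. Integrate, multiply by $4$, and add $\int_{-N}^N(1+x^2)u^2p$ to both sides:
$$\int_{-N}^N(1+x^2)u^2p\le 8+\int_{-N}^N\big(5+4R|x|-x^2\big)u^2p .$$
The last bracket is at most $5+4R^2$, and it is negative for $|x|\ge L:=4R+3$. Let $N\to\infty$ and use (2) on $[-L,L]$:
$$\int(1+x^2)u^2p\le 8+(5+4R^2)\int_{-L}^Lu^2p\le C. \tag{3}$$
In particular, $m=\int g^2p$ is finite.

**Step 3: Taylor's formula.** Let $\psi(t)=t^2\log(t^2/a^2)-t^2+a^2$, a continuous function on $[0,\infty)$. The inequality $\log(a^2/m)\le a^2/m-1$ gives
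$$\operatorname{Ent}_\nu(g^2)=\int g^2\log\frac{g^2}{a^2}\,p+m\log\frac{a^2}m\le\int\psi(g)\,p .$$
We have $\psi(a)=\psi'(a)=0$ and $\psi''(t)=4+4\log(t/a)$. Since $a\ge1$, every $t$ between $a$ and $g=a+u$ satisfies $t/a\le1+|u|$. Taylor's formula at $a$, followed by (2) and (3), gives
$$\operatorname{Ent}_\nu(g^2)\le 2\int u^2\big(1+\log(1+|u|)\big)\,p\le C\int(1+x^2)u^2p\le C. \tag{4}$$
This proves the theorem. $\blacksquare$

## 3. The constant given by the proof

**Proposition.** *Put $r=R/\sqrt\delta$. The theorem holds with*
$$c=804\,\delta\,(1+r^2)^3\,e^{r^2/2}.$$
*If $r\ge1$ and $\mu$ is uniform on $\{-R,R\}$, then every admissible constant satisfies*
$$c\ge\frac{\delta\log 2}{8r}\,e^{r^2/2}.$$

So $\kappa=1/2$ is the optimal rate. The lower rate already appears in [13, Section 4], and we include a direct argument for completeness. I have not seen the matching upper rate stated, although the Bobkov–Götze criterion determines the best constant in principle, up to a universal factor.

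*Proof.* By scaling, take $\delta=1$. Put $A=1+R^2$.

*Upper bound.* By (1), $|(\log p)'(s)+s|\le R$. So for $t$ between $0$ and $x$,
$$\log\frac{p(x)}{p(t)}\le\int_{|t|}^{|x|}(R-s)\,ds\le\frac{R^2}2 .$$
The first inequality in (2) then gives $u(x)^2p(x)\le 2p(x)+2|x|e^{R^2/2}$. Since $L^2\le25A$, inequality (3) becomes
$$\int(1+x^2)u^2p\le 8+5A\big(2+2L^2e^{R^2/2}\big)\le268\,A^2e^{R^2/2}.$$
Next, (1) and $|x|\le e^{x^2}$ give $\big|\int_0^x dt/p(t)\big|\le4e^{R^2+2x^2}$. Thus $1+|u|\le4e^{R^2/2+x^2}$, and
$$1+\log(1+|u|)\le3A(1+x^2).$$
Inserting these bounds in (4) gives $\operatorname{Ent}_\nu(g^2)\le2\cdot804\,A^3e^{R^2/2}$.

*Lower bound.* Here $p(x)=e^{-R^2/2}\varphi(x)\cosh(Rx)$, which is at most $e^{-R^2/2}$ on $[0,1/R]$. Take $g(x)=\min(1,\max(0,Rx))$. Then
$$\int(g')^2p\le Re^{-R^2/2},\qquad m=\int g^2p\ge\nu([R,\infty))\ge\tfrac14 .$$
The function $g$ vanishes outside $(0,\infty)$, a set of $\nu$-measure $1/2$. Jensen's inequality on that set gives $\operatorname{Ent}_\nu(g^2)\ge m\log2$, and the bound follows. $\blacksquare$

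## 4. A shortcut if the Gaussian inequality is granted

Gross's theorem [6] states that $\gamma_1$ satisfies (LSI) with $c=1$. For a reader willing to assume it, the transport proof of [14] shortens to the following.

Take $\delta=1$. Let $\Phi$ and $F$ be the distribution functions of $\gamma_1$ and $\nu$. The increasing diffeomorphism $S=\Phi^{-1}\circ F$ carries $\nu$ to $\gamma_1$. It satisfies $S(x)\ge x-R$, because $F(x)\ge\Phi(x-R)$. The Mills ratio
$$M(x)=\frac{\Phi(x)}{\varphi(x)}=\int_0^\infty e^{xs-s^2/2}\,ds$$
is increasing, so
$$\varphi(S(x))\,M(x-R)\le\Phi(S(x))=\int\varphi(x-y)M(x-y)\,d\mu(y)\le p(x)\,M(x+R).$$
By Hölder's inequality, $\log M$ is convex. Hence for $x\le0$,
$$S'(x)=\frac{p(x)}{\varphi(S(x))}\ge\frac{M(x-R)}{M(x+R)}\ge\frac{M(-R)}{M(R)}=:\theta .$$
Reflecting $\mu$ replaces $S(x)$ by $-S(-x)$, so $S'\ge\theta$ for $x\ge0$ as well. Gross's inequality applied to $g\circ S^{-1}$ now gives
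$$\operatorname{Ent}_\nu(g^2)\le2\int (g'/S')^2\,d\nu\le2\theta^{-2}\int(g')^2\,d\nu .\qquad\blacksquare$$

## 5. Sources of the ideas

The ingredients of Section 2 are classical.

- The integral $\int 1/p$ in Step 1 is the one that appears in Muckenhoupt's criterion for Hardy inequalities and in the Bobkov–Götze criterion.
- Step 2 is a "U-bound" in the sense of Hebisch and Zegarliński [8]. A similar estimate drives the Lyapunov method of [2].
- The first inequality of Step 3 is the variational bound for entropy behind the Holley–Stroock lemma [9]. Elementary bounds on $t^2\log t^2-t^2+1$ are a standard device; see for example [5].
- Controlling a logarithmic term by the potential goes back at least to Rosen [11].

What I believe to be new is their combination with the expansion point
$$a=g(0)+\Big(\int(g')^2\,d\nu\Big)^{1/2}.$$
With this choice, the single estimate (2) controls both the logarithm in (4) and the local term in (3). It thereby replaces the Sobolev inequality, the Poincaré inequality and the tightening lemma that usually accompany a U-bound.

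The strategy of Section 4 is Zimmermann's [14], and only the estimate of $S'$ differs. Mills ratios are a common tool for one-dimensional transport maps; see for example [7, §5].
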